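\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\af}{\mathbb{A}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Complexity and Unirationality]{Varieties of Complexity Less Than 11/6 are Unirational}
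\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown, McKernan, Svaldi and Zong proved that a variety of complexity less than $3/2$ has a rational cover. They suspected that this remains true up to complexity two, where the Cox ring can acquire a compound Du Val singularity of type $D_l$, $E_6$, $E_7$ or $E_8$. Allowing ramified covers, we settle the types $D_l$, $E_6$ and $E_7$ in every dimension: a variety of complexity less than $11/6$ is unirational. The only value below two that we leave open is $11/6$ itself, and we reduce it to a question on two families of surfaces. The proof uses a unirationality theorem for Weierstrass hypersurfaces of dimension at least three over an arbitrary field of characteristic zero.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Unless another ground field is named, varieties are defined over an algebraically closed field $k$ of characteristic zero.

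A projective log pair $(X,B)$ has \textit{complexity}
\[
c(X,B)=\dim X+\rho-|B|.
\]
Here $\rho$ is the rank of the group of Weil divisors up to algebraic equivalence, and $|B|$ is obtained by adding the coefficients of $B$. The \textit{absolute complexity} $\widehat{c}(X)$ is the infimum of $c(X,B)$ over all log Calabi--Yau pairs $(X,B)$. Shokurov \cite{Sho00} conjectured that this kind of invariant detects toric varieties. Brown, McKernan, Svaldi and Zong proved the conjecture for proper varieties, and they also found a rationality criterion.

\begin{introthm}[{\cite[Theorem 1.8]{BMSZ18}}]\label{introthm:BMSZ}
Suppose that $(X,B)$ is a projective log canonical pair, that $-(K_X+B)$ is nef, and that $c(X,B)<\frac32$. Then $X$ has a finite cover by a rational variety. The cover has degree at most two and is \'etale in codimension one.
\end{introthm}

The cover cannot be omitted, since there are irrational threefolds of complexity one \cite[Section 7]{BMSZ18}. At complexity two a rational cover need not exist, as an elliptic curve shows. At the end of their introduction, the authors of \cite{BMSZ18} state their suspicion that a rational cover exists whenever the complexity is less than two. They also locate the difficulty. In this range the Cox ring has at worst a compound Du Val singularity. Their argument treats type $A_l$, and they leave the types $D_l$, $E_6$, $E_7$ and $E_8$ open.

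We study this question with no restriction on the ramification of the cover, so that it asks whether $X$ is unirational. Two later works are close to it. Enwright, Li and Y\'a\~nez \cite{ELY25} showed that varieties of complexity less than two are of Fano type, and that below $\frac32$ the double cover can be taken to be of cluster type. Moraga \cite[Theorem 3.4]{Mor26} showed that a klt Fano variety of bounded absolute complexity has bounded degree of irrationality, and is birational to a fibration of bounded relative dimension over a projective space. Neither result produces a rational cover when $\widehat{c}(X)\geq\frac32$. Our main theorem does so for three of the four open types.

\begin{introthm}\label{introthm:main}
Let $(X,B)$ be a projective log canonical pair such that $-(K_X+B)$ is nef. If $c(X,B)<\frac{11}{6}$, then $X$ is unirational. Equivalently, there is a finite surjective morphism $Y\to X$ with $Y$ rational.
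\end{introthm}

We do not settle type $E_8$, so the question of \cite{BMSZ18} is not answered in full. The next theorem describes what remains.

\begin{introthm}\label{introthm:remaining}
Let $X$ be a normal projective variety with $\widehat{c}(X)<2$, and suppose that $X$ is not unirational. Then $\widehat{c}(X)=\frac{11}{6}$, and every Du Val section of $\Spec\Cox(X)$ through its vertex has type $E_8$. Furthermore, the fraction field of $\Cox(X)$ is the function field of a surface
\[
x^2=y^3+a(z)y+b(z)
\]
over a purely transcendental extension $K$ of $k$, where either
\begin{enumerate}
\item $\deg a\leq 3$ and $\deg b=5$, or
\item $\deg a\leq 2$, $\deg b=4$, and the leading coefficient of $b$ is not a square in $K$.
\end{enumerate}
\end{introthm}

For general coefficients, the surfaces in (1) are open subsets of del Pezzo surfaces of degree one with a cuspidal anticanonical curve. Those in (2) are open subsets of del Pezzo surfaces of degree two whose branch quartic has a hyperflex.

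To prove Theorem~\ref{introthm:main}, we parametrize the weighted homogeneous hypersurface $\Spec\Cox(X)$, which dominates $X$. Small complexity forces its equation to contain a monomial of small degree. Some variables in that monomial must have large weight, so the whole equation has small degree in them. We move all the other variables into the ground field.

For types $D_l$ and $E_6$ this leads to classical situations. For type $E_7$ it is not enough to work with surfaces, because the available ones can be exactly those of Theorem~\ref{introthm:remaining} (see Example~\ref{ex:150}). We get around this by keeping more variables.

\begin{introthm}\label{introthm:weierstrass}
Let $K$ be any field of characteristic zero, and let $a,b\in K[z_1,\dots,z_r]$ satisfy $\deg a=3$ and $\deg b\leq 5$. Suppose that the cubic part of $a$ is not the cube of a linear form over $\overline{K}$. Then the hypersurface
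\[
x^2=y^3+a(z_1,\dots,z_r)\,y+b(z_1,\dots,z_r)
\]
is unirational over $K$.
\end{introthm}

The hypothesis forces $r\geq 2$. The proof uses rational curves that meet the hypersurface six times, five of them at one point at infinity. Curves of this kind were used by Ulas \cite{Ula08} and by Salgado and van Luijk \cite{SvL14} to find rational points on del Pezzo surfaces of degree one. On a surface, the curves with a given point of contact form a family of genus one. The point here is that for $r\geq 2$ they form a cubic hypersurface of dimension $r$ with a rational point.

\section{Preliminaries}

We collect the facts about Cox rings that we need, followed by two classical unirationality statements. Our terminology for singularities of pairs is that of \cite{Kol13}, and our reference for Cox rings is \cite{ADHL15}.

\subsection{Cox Rings of Small Complexity}

\begin{definition}
A projective pair $(X,B)$ is \textit{log Calabi--Yau} if $B\geq 0$, the pair is log canonical, and $K_X+B\sim_\rr 0$.
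\end{definition}

\begin{definition}
Let $(S_d,0)$ be a normal germ of dimension $d$. A \textit{Du Val section} is the last term of a chain of normal germs $S_d\supset S_{d-1}\supset\dots\supset S_2\ni 0$, each a Cartier divisor in the preceding one, such that $S_2$ is a Du Val singularity. A singular germ with a Du Val section is called \textit{compound Du Val}.
\end{definition}

\begin{notation}
For a variety $X$ of Fano type we put $\overline{X}=\Spec\Cox(X)$ and
\[
d=\dim\overline{X}=\dim X+\operatorname{rank}\Cl(X).
\]
The variety $\overline{X}$ is normal and irreducible, and $X$ is a quotient of a dense open subset of it. The \textit{vertex} of $\overline{X}$ is the point defined by the ideal $\mathfrak{m}$ generated by the homogeneous elements of nonzero degree. Replacing $X$ by a small $\qq$-factorialization changes neither $\overline{X}$ nor the complexity of a pair.
\end{notation}

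The following theorem combines \cite[Theorem 2]{ELY25} with the lemmas of \cite[Section 2.7]{ELY25}. These build on \cite{BMSZ18} and \cite{KO15}.

\begin{theorem}\label{thm:cox}
Suppose that $(X,B)$ is projective and log canonical, that $-(K_X+B)$ is nef, and that $c(X,B)<2$.
\begin{enumerate}
\item The variety $X$ is of Fano type.
\item Either $\Cox(X)$ is a polynomial ring, or the vertex is compound Du Val and $\Cox(X)=k[x_0,\dots,x_d]/(f)$, where the $x_j$ and $f$ are $\Cl(X)$-homogeneous and $f\in(x_0,\dots,x_d)^2$.
\item If $B=\sum b_iB_i$ is a log Calabi--Yau boundary and $h_i\in\Cox(X)$ is the section defining the prime divisor $B_i$, then $(\overline{X},\sum b_i\operatorname{div}(h_i))$ is log canonical.
\end{enumerate}
\end{theorem}

We use this theorem through the following inequality. Given positive rational numbers $\omega=(\omega_0,\dots,\omega_d)$, let $\omega(f)$ be the minimum of $\sum\omega_jm_j$ over the monomials $\prod x_j^{m_j}$ of $f$.

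\begin{lemma}\label{lem:weights}
Let $(X,B)$ be log Calabi--Yau with $c(X,B)<2$. Suppose that $\overline{X}=\{f=0\}\subset\af^{d+1}$, in any polynomial coordinates that vanish at the vertex. If $\omega_j\geq 1$ for all $j$, then
\[
\omega(f)\leq \sum_{j=0}^d\omega_j-d+c(X,B).
\]
\end{lemma}

\begin{proof}
Lift each $h_i$ to a polynomial $H_i$. It has no constant term, so $\omega(H_i)\geq 1$. By Theorem~\ref{thm:cox}(3) and inversion of adjunction \cite{Kaw07}, the pair $(\af^{d+1},\overline{X}+\sum b_i\operatorname{div}(H_i))$ is log canonical at the origin. The log discrepancy of the monomial valuation $\omega$ is therefore nonnegative:
\[
0\leq \sum_j\omega_j-\omega(f)-\sum_i b_i\,\omega(H_i)\leq\sum_j\omega_j-\omega(f)-|B|.
\]
Finally, $|B|=d-c(X,B)$.
\end{proof}

The next lemma compares the complexity with the type of the singularity.

\begin{lemma}\label{lem:type}
Let $X$ be of Fano type, and let $S_2$ be a Du Val section of $\overline{X}$ through the vertex. Put $h=1,2,3,4,6$ if $S_2$ has type $A_l,D_l,E_6,E_7,E_8$, respectively. Then $\widehat{c}(X)\leq 2-\frac1h$.
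\end{lemma}

\begin{proof}
The minimal resolution of $S_2$ is crepant. On it, the maximal ideal generates the ideal of the fundamental cycle \cite{Art66}. This cycle has normal crossing support and largest coefficient $h$. Hence $(S_2,\mathfrak{m}^{1/h})$ is log canonical.

If $(S_i,\mathfrak{m}^t)$ is log canonical, then so is $(S_{i+1},S_i+\mathfrak{m}^t)$ by inversion of adjunction. Since the equation of $S_i$ lies in $\mathfrak{m}$, the pair $(S_{i+1},\mathfrak{m}^{t+1})$ is log canonical as well. Thus $\lct(\overline{X};\mathfrak{m})\geq d-2+\frac1h$. We conclude by Moraga's formula $\widehat{c}(X)=d-\lct(\overline{X};\mathfrak{m})$, which holds for every variety of Fano type \cite[Lemma 4.4]{Mor26}.
\end{proof}

In particular, the types $D_l$, $E_6$ and $E_7$ all have $\widehat{c}(X)\leq\frac74$, so they are covered by Theorem~\ref{introthm:main}.

\subsection{Quadrics and Cubics}

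\begin{notation}\label{not:fibre}
Let $V$ be a subset of the variables of a polynomial $g$ over $k$. We write $\deg_Vg$ for the total degree of $g$ in these variables. Let $K$ be the field generated over $k$ by the variables outside $V$. If $x^2=g$ is unirational as a variety over $K$, then it is unirational as a variety over $k$. We use this without further comment.
\end{notation}

\begin{lemma}\label{lem:quadric}
Let $g$ be a polynomial over $k$ that is not a square. Suppose that $\deg_Vg=2$, and let $g_2$ be the part of $g$ of degree two in $V$. If $g_2$ has degree exactly one in some variable outside $V$, then $x^2=g$ is unirational.
\end{lemma}

\begin{proof}
The polynomial $x^2-g_2$ is irreducible and has degree one in some variable. So the function field $L$ of $x^2=g_2$ is purely transcendental over $k$. It contains the field $K$ of Notation~\ref{not:fibre}.

Let $Q$ be the projective closure over $K$ of the affine quadric $x^2=g$. The generic point of $x^2=g_2$ gives an $L$-point of $Q$ on the hyperplane at infinity. Its $x$-coordinate is nonzero, so it is a smooth point. The component of $Q_L$ through it is a hyperplane or a geometrically integral quadric with a smooth $L$-point. In either case it is rational over $L$, and it dominates $Q$.
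\end{proof}

\begin{lemma}\label{lem:cubic}
Let $K$ be a field of characteristic zero and let $g\in K[y_1,\dots,y_r]$ have degree three. Suppose that $g$ is not a polynomial in a single linear form. Then $x^2=g$ is unirational over $K$.
\end{lemma}

\begin{proof}
We use Koll\'ar's theorem \cite[Theorem 1.2]{Kol02}: over a perfect field, an irreducible cubic hypersurface of dimension at least two that is not a cone and has a smooth rational point is unirational.

After a $K$-linear change of coordinates we may discard the variables that do not occur in $g$. So we may assume that no nonzero constant vector field annihilates $g$. By hypothesis we still have $r\geq 2$. Let $G(y,w)$ be the homogenization of $g$. The cubic $wx^2=G(y,w)$ has dimension $r$. It is geometrically integral, because $g$ has odd degree. The point $y=w=0$ is a smooth $K$-point.

A vertex of this cubic would be a nonzero vector $v$ with
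\[
v_wx^2+2v_xwx-\partial_vG=0.
\]
Comparing powers of $x$ gives $v_w=v_x=0$, and then $\partial_vg=0$. So the cubic is not a cone.
\end{proof}

\section{Weierstrass Hypersurfaces and Residual Points}

This section contains the proof of Theorem~\ref{introthm:weierstrass}. Here $K$ is any field of characteristic zero.

Both constructions below follow one pattern. To find points on $x^2=G(y,z)$, we substitute polynomials in a parameter $\zeta$ for $y$ and $z$. This gives a polynomial $F(\zeta)$ of even degree. Let $P(\zeta)$ be the polynomial part of a square root of $F$ at infinity. If $F-P^2$ has degree one, then its root gives a point with $x=P$. Every hypersurface $x^2=y^3+ay+b$ is geometrically integral, since the right side has odd degree in $y$.

We begin with surfaces. The next lemma is an explicit form of the Segre--Manin construction for del Pezzo surfaces of degree two (see \cite[Section 29]{Man86} and \cite{STVA14}). We give a proof because we need it with no smoothness or generality assumption.

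\begin{lemma}\label{lem:surface}
Let $a,b\in K[z]$ with $\deg a\leq 3$ and $\deg b\leq 4$. Let $\alpha$ be the coefficient of $z^3$ in $a$, and let $\beta$ be the coefficient of $z^4$ in $b$. Suppose that $\alpha\neq 0$, or that $\beta$ is a nonzero square in $K$. Then the surface $S$ given by $x^2=y^3+ay+b$ is unirational over $K$.
\end{lemma}

\begin{proof}
In the plane with coordinates $(p,\tau)$, let $C$ be the parabola $\tau^2=\alpha p+\beta$ if $\alpha\neq 0$, and the line $\tau=\sqrt{\beta}$ otherwise. Then $C\cong\af^1_K$. Let $\nu$ be the order of pole at the point at infinity of $C$, normalized by $\nu(p)=1$. We have $\nu(\tau)\in\{0,\frac12\}$.

Write $G=y^3+ay+b$. For any base point $(y_0,z_0)\in\overline{K}^2$, expand
\[
F(\zeta)=G(y_0+p\zeta,\,z_0+\zeta)=\tau^2\zeta^4+f_3\zeta^3+f_2\zeta^2+f_1\zeta+f_0 .
\]
As polynomials in $p$, the coefficient $f_3$ is monic of degree three, while $\deg f_2\leq 2$ and $\deg f_1\leq 1$. Set
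\[
P=\tau\zeta^2+e_1\zeta+e_0,\qquad e_1=\frac{f_3}{2\tau},\qquad e_0=\frac{f_2-e_1^2}{2\tau}.
\]
This is the unique quadratic polynomial with leading coefficient $\tau$ for which
\[
F-P^2=R_1\zeta+R_0 .
\]
We have $R_1=f_1-2e_0e_1$. Moreover $\nu(e_1)\geq\frac52$, and hence $\nu(e_0)=2\nu(e_1)-\nu(\tau)>0$. So for every base point, $e_0$ is a nonconstant function on $C$ and $R_1$ is a nonzero function on $C$.

Now take the base point $(u,0)$ with $u$ variable, and put $\zeta_0=-R_0/R_1$. We get a rational map over $K$,
\[
\pi\colon C\times\af^1\dashrightarrow S,\qquad (p,\tau,u)\mapsto (P(\zeta_0),\,u+p\zeta_0,\,\zeta_0),
\]
defined on the dense open set where $\tau R_1\neq 0$.

Suppose that $\pi(p,\tau,u)=(x',y',z')$. Then $u=y'-pz'$. By uniqueness, the formation of $P$ commutes with translation of $\zeta$. So the function $e_0$ attached to the base point $(y',z')$ takes the value $x'$ at $(p,\tau)$. This leaves finitely many choices of $(p,\tau)\in C$. Thus $\pi$ has finite fibers, and it is dominant.
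\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:weierstrass}]
Let $W$ be the hypersurface in the statement. We construct a parameter space $T$, show that it is unirational, and then show that it dominates $W$.

\medskip
\noindent\textit{Step 1: the parameter space.}
Take parameters $q,\xi\in\af^r$ and $u\in\af^1$, and substitute
\[
z=\xi+\zeta q,\qquad y=\zeta^2+u.
\]
Write $a(\xi+\zeta q)=\sum A_i\zeta^i$ and $b(\xi+\zeta q)=\sum B_i\zeta^i$. The polynomials $A_i$ and $B_i$ are homogeneous of degree $i$ in $q$. Their degrees in $\xi$ are at most $3-i$ and $5-i$, respectively. The substitution turns $y^3+ay+b$ into $F=\zeta^6+\sum_{i\leq 5}f_i\zeta^i$, where
\begin{align*}
f_5&=A_3+B_5, & f_2&=3u^2+A_0+uA_2+B_2,\\
f_4&=3u+A_2+B_4, & f_1&=uA_1+B_1,\\
f_3&=A_1+uA_3+B_3, & f_0&=u^3+uA_0+B_0.
\end{align*}
Define $P=\zeta^3+e_2\zeta^2+e_1\zeta+e_0$ by
\[
e_2=\tfrac12f_5,\qquad e_1=\tfrac12(f_4-e_2^2),\qquad e_0=\tfrac12f_3-e_1e_2 .
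\]
Then $F-P^2=R_2\zeta^2+R_1\zeta+R_0$, with
\[
R_2=f_2-e_1^2-2e_0e_2,\qquad R_1=f_1-2e_0e_1,\qquad R_0=f_0-e_0^2 .
\]
Let $T\subset\af^{2r+1}$ be the hypersurface $R_2=0$. Where $R_1\neq 0$, put $\zeta_0=-R_0/R_1$ and define
\[
\pi(q,\xi,u)=\bigl(P(\zeta_0),\ \zeta_0^2+u,\ \xi+\zeta_0q\bigr)\in W.
\]

\medskip
\noindent\textit{Step 2: $T$ is geometrically integral and unirational over $K$.}
Regard everything as a polynomial in $(u,\xi)$ with coefficients in $K[q]$. Then $e_2$ is constant. The polynomial $e_1-\frac32u$ does not involve $u$ and has degree at most one. The polynomial $e_0$ has degree at most two and is at most linear in $u$. Completing the square in $u$ therefore gives
\begin{equation}\label{eq:cubic}
R_2=\tfrac34\bigl(U^2-g_q(\xi)\bigr).
\end{equation}
Here $U-u\in K[q][\xi]$ has degree at most one in $\xi$, and $g_q\in K[q][\xi]$ has degree at most three in $\xi$.

The cubic part of $g_q$ is the cubic part of $-\frac43(A_0+B_2)$. At $q=0$ it is $-\frac43$ times the cubic part of $a$. Cubes of linear forms, including zero, form a closed subset of the space of cubic forms. So for generic $q$ the cubic part of $g_q$ is not a scalar multiple of a cube. In particular, over $K(q)$ the polynomial $g_q$ has degree three and is not a polynomial in one linear form.

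Since $g_q$ has odd degree, $T$ is geometrically integral. By Lemma~\ref{lem:cubic}, the generic fiber of the projection from $T$ to the $q$-space is unirational over $K(q)$. Hence $T$ is unirational over $K$.

\medskip
\noindent\textit{Step 3: $R_1$ is nonzero on $T$, and $\pi$ is dominant.}
We may assume that $K$ is algebraically closed. We study $\pi$ as $q$ tends to zero. Write $\partial_q$ for the derivative in the direction $q$, and evaluate $a$ and $b$ at $\xi$. Modulo terms of degree at least two in $q$, we have $e_2\equiv 0$, $e_1\equiv\frac32u$ and $e_0\equiv\frac12\partial_qa$. Therefore
\begin{equation}\label{eq:first-order}
R_2\equiv\tfrac34u^2+a,\qquad R_1\equiv\partial_qb-\tfrac12u\,\partial_qa,\qquad R_0\equiv u^3+au+b .
\end{equation}

Let $\Sigma\subset\af^{r+1}$ be the double cover $\frac34u^2+a(\xi)=0$ of the $\xi$-space. It is integral because $\deg a=3$. The $\xi_i$ are local coordinates at a general point of $\Sigma$. Consider the function
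\[
\varphi=u^3+au+b=\tfrac14u^3+b=b-\tfrac13au
\]
on $\Sigma$. The last expression shows that
\begin{equation}\label{eq:not-rational}
\varphi\notin K(\xi).
\end{equation}
In particular $\varphi\neq 0$ and $d\varphi\neq 0$. On $\Sigma$ we have $u\,du=-\frac23\,da$, and so
\begin{equation}\label{eq:dphi}
\partial_q\varphi=\partial_qb-\tfrac12u\,\partial_qa .
\end{equation}

Introduce one more variable $\varepsilon$, and let $T'$ be the hypersurface $R_2(\varepsilon q,\xi,u)=0$. It is integral by \eqref{eq:cubic}. It maps onto $T$ by $(\varepsilon,q,\xi,u)\mapsto(\varepsilon q,\xi,u)$, and we pull all functions back along this map. The subscheme $\Delta=\{\varepsilon=0\}$ of $T'$ is $\af^r\times\Sigma$, which is integral. So the local ring of $T'$ along $\Delta$ is a discrete valuation ring with uniformizer $\varepsilon$.

By \eqref{eq:first-order} and \eqref{eq:dphi}, the functions $R_0$ and $R_1/\varepsilon$ restrict on $\Delta$ to the nonzero functions $\varphi$ and $\partial_q\varphi$. Thus $R_1$ is nonzero on $T$, and $\zeta_0$ has a simple pole along $\Delta$. It follows that $\pi^*y=\zeta_0^2+u$ has a pole along $\Delta$. The functions $\pi^*z=\xi+\zeta_0\varepsilon q$ are regular at the generic point of $\Delta$, and
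\begin{equation}\label{eq:newton}
\pi^*z|_\Delta=\xi-\frac{\varphi}{\partial_q\varphi}\,q .
\end{equation}

We claim that \eqref{eq:newton} defines a dominant map $\Delta\dashrightarrow\af^r$. Fix a general point $(\xi,u)\in\Sigma$. As $q$ varies, the right side of \eqref{eq:newton} runs over the affine hyperplane
\[
\{z\in\af^r\mid \varphi+d\varphi(z-\xi)=0\}.
\]
Suppose that the claim fails. The closure of the image is irreducible, so all these hyperplanes are equal to a single hyperplane $\ell=0$, with $\ell$ affine linear. Comparing values at $z=\xi$ gives
\[
\varphi+d\varphi(z-\xi)=\varphi\cdot\frac{\ell(z)}{\ell(\xi)}.
\]
Hence $d\varphi/\varphi=d\ell/\ell$ on $\Sigma$, and $\varphi/\ell(\xi)$ is constant. This contradicts \eqref{eq:not-rational}, and the claim follows.

By the claim, every nonzero polynomial in $\pi^*z_1,\dots,\pi^*z_r$ is a unit along $\Delta$. Since $\pi^*y$ has a pole there, the nonzero terms of any sum $\sum_jp_j(\pi^*z)(\pi^*y)^j$ have distinct valuations. So $\pi^*y,\pi^*z_1,\dots,\pi^*z_r$ are algebraically independent. As $W$ is integral of dimension $r+1$, the map $\pi$ is dominant.
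\end{proof}

\section{Complexity and Unirationality}

We now deduce Theorems~\ref{introthm:main} and~\ref{introthm:remaining}. Both come from the following statement about weighted homogeneous polynomials. We write $\wt$ for the weight in the given grading. The words ``degree'', ``quadratic'' and ``cubic'' refer to the ordinary degree.

\begin{proposition}\label{prop:hypersurface}
Let $f$ be an irreducible polynomial over $k$ with no constant or linear terms. Suppose that $f$ is homogeneous for positive weights on the variables. Then $\{f=0\}$ is unirational in each of the following cases.
\begin{enumerate}
\item The quadratic part of $f$ has rank at least two.
\item We have $f=x^2-g$, where $g$ does not involve $x$ and has no quadratic terms, and the cubic part of $g$ is neither zero nor the cube of a linear form.
\item We have $f=x^2-y^3-ay-b$, where $a$ and $b$ involve neither $x$ nor $y$, and either $a$ has a monomial of degree at most three or $b$ has a monomial of degree at most four.
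\end{enumerate}
\end{proposition}

\begin{proof}
Rescale the weights so that $\wt f=1$. Recall that an irreducible hypersurface whose equation has degree one in some variable is rational.

\medskip
\noindent\textit{Case (1).}
If a variable in the quadratic part has weight greater than $\frac12$, then $f$ has degree one in it. Otherwise all variables in the quadratic part have weight $\frac12$. After a linear change among them, the quadratic part is $x_0x_1$ plus a form in the other variables. The only monomial of weight one divisible by $x_0^2$ is $x_0^2$ itself. So $f$ has degree one in $x_0$.

\medskip
\noindent\textit{Case (2).}
Suppose first that every variable in the cubic part of $g$ has weight $\frac13$. Let $V$ be the set of these variables. Then $\deg_Vg=3$, and the part of degree three in $V$ is the cubic part of $g$. It is not a scalar multiple of a cube, so Lemma~\ref{lem:cubic} applies.

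Otherwise $g$ has a monomial $y_1y_2y_3$, with repetitions allowed, whose weights satisfy
\[
\delta_1\geq\delta_2\geq\delta_3,\qquad \delta_1+\delta_2+\delta_3=1,\qquad\delta_1>\tfrac13 .
\]
In particular $\deg_{y_1}g\leq 2$. If $\delta_1\geq\frac12$, then $g$ has degree one in $y_1$, because it has no quadratic terms. So assume that $\delta_1<\frac12$. Then $\delta_2>\frac14$. For $V=\{y_1,y_2\}$ we get $\deg_Vg\in\{2,3\}$.

Suppose that $\deg_Vg=3$. A cubic polynomial in a single linear form has degree three in every variable that it involves. But $g$ involves $y_1$ and has degree at most two in it. So Lemma~\ref{lem:cubic} applies.

Suppose that $\deg_Vg=2$. Then $y_3\notin V$. Let $g_2$ be the part of $g$ of degree two in $V$. Its coefficients have weight at most
\[
1-2\delta_2=\delta_1+\delta_3-\delta_2<2\delta_3,
\]
where we used $\delta_1<\delta_2+\delta_3$. Since $g_2$ contains $y_1y_2y_3$, it has degree exactly one in $y_3$. So Lemma~\ref{lem:quadric} applies.

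\medskip
\noindent\textit{Case (3).}
Here $\wt a=\frac23$ and $\wt b=1$.

Suppose first that some variable $z$ occurring in $a$ or $b$ has weight at least $\frac14$. Then $\deg_za\leq 2$ and $\deg_zb\leq 4$, and the coefficient of $z^4$ in $b$ lies in $k$. If this coefficient is nonzero, it is a square, and Lemma~\ref{lem:surface} applies. If it is zero, then $y^3+ay+b$ has degree three in $\{y,z\}$. It contains $y^3$, it does not contain $y^2z$, and it involves $z$. So it is not a polynomial in one linear form, and Lemma~\ref{lem:cubic} applies.

Now suppose that all variables occurring in $a$ or $b$ have weight less than $\frac14$. Then $b$ has no monomial of degree at most four, and $a$ has no monomial of degree at most two. So $a$ has a monomial $z_1z_2z_3$, with repetitions allowed. Each $z_i$ satisfies
\[
\wt z_i>\tfrac23-2\cdot\tfrac14=\tfrac16 .
\]
For $V=\{z_1,z_2,z_3\}$ it follows that $\deg_Va=3$ and $\deg_Vb\leq 5$.

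Let $K$ be the field generated by the variables other than $x$, $y$ and those in $V$. If the part of $a$ of degree three in $V$ is not the cube of a linear form over $\overline{K}$, then Theorem~\ref{introthm:weierstrass} applies. If it is such a cube, then the linear form involves every $z_i$, so $\deg_{z_i}a=3$ for each $i$. Choose $i$ with $\wt z_i\geq\frac29$. Then $\deg_{z_i}b\leq 4$, and Lemma~\ref{lem:surface} applies with $z=z_i$.
\end{proof}

The next lemma shows that the Cox ring either falls under the proposition or has a very special equation.

\begin{lemma}\label{lem:normal-form}
Let $(X,B)$ be log Calabi--Yau with $c(X,B)<2$, and suppose that $\overline{X}$ is not unirational. Then $\overline{X}\subset\af^{d+1}$ is defined by a polynomial
\[
f=x^2-y^3-ay-b
\]
that is homogeneous for positive weights, where $a$ and $b$ involve neither $x$ nor $y$. Every monomial of $a$ has degree at least four, and the least degree of a monomial of $b$ is five.
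\end{lemma}

\begin{proof}
The Cox ring is not a polynomial ring, so $\overline{X}=\{f=0\}$ as in Theorem~\ref{thm:cox}(2). The degree of a divisor class with respect to an ample divisor gives positive weights for which $f$ is homogeneous. All coordinate changes below preserve these weights.

Lemma~\ref{lem:weights} with $\omega=(1,\dots,1)$ gives $\omega(f)<3$. So $f$ has a nonzero quadratic part. It has rank one by Proposition~\ref{prop:hypersurface}(1), and we may assume that it is $x^2$. By homogeneity $f$ is monic of degree two in $x$. After completing the square we have $f=x^2-g$, where $g$ does not involve $x$ and has no terms of degree less than three.

Next take $\omega(x)=2$ and give the other variables the value $1$. Lemma~\ref{lem:weights} gives $\omega(f)<4$, so the cubic part of $g$ is nonzero. By Proposition~\ref{prop:hypersurface}(2) it is a cube, and we may assume that it is $y^3$. By homogeneity $g$ is monic of degree three in $y$. After completing the cube we have $g=y^3+ay+b$. By Proposition~\ref{prop:hypersurface}(3), the monomials of $a$ have degree at least four and those of $b$ have degree at least five.

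Finally take $\omega(x)=3$ and $\omega(y)=2$, and give the other variables the value $1$. Lemma~\ref{lem:weights} gives $\omega(f)<6$. The terms $x^2$, $y^3$ and $ay$ all have value at least $6$. So $b$ has a monomial of degree five.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:main}]
By Theorem~\ref{thm:cox}(1), $X$ is of Fano type, so the nef divisor $-(K_X+B)$ is semiample. Adding a general effective $\rr$-divisor in its class to $B$, we may assume that $(X,B)$ is log Calabi--Yau. This does not increase the complexity.

Suppose that $\overline{X}$ is not unirational, and write its equation as in Lemma~\ref{lem:normal-form}. Take $\omega(x)=\frac52$ and $\omega(y)=\frac53$, and give the other $d-1$ variables the value $1$. Then $\omega(f)=5$, and Lemma~\ref{lem:weights} gives
\[
5\leq\tfrac52+\tfrac53+(d-1)-d+c(X,B).
\]
This says that $c(X,B)\geq\frac{11}{6}$, contrary to the hypothesis. So $\overline{X}$ is unirational, and hence so is $X$.

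Restricting a parametrization to a general linear subspace, we obtain a generically finite dominant map $\pp^{\dim X}\dashrightarrow X$. The normalization $Y$ of $X$ in the function field of $\pp^{\dim X}$ is rational and finite over $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:remaining}]
Theorem~\ref{introthm:main} gives $\widehat{c}(X)\geq\frac{11}{6}$. Since $\overline{X}$ is not unirational, its vertex has a Du Val section by Theorem~\ref{thm:cox}(2). By Lemma~\ref{lem:type}, every such section has type $E_8$ and $\widehat{c}(X)=\frac{11}{6}$.

Write the equation of $\overline{X}$ as in Lemma~\ref{lem:normal-form}, with $\wt f=1$. A monomial of $b$ of degree five contains a variable $z$ of weight at least $\frac15$. Then $\deg_za\leq 3$ and $1\leq\deg_zb\leq 5$. Let $K$ be the field generated by the variables other than $x$, $y$ and $z$.

If $\deg_zb=5$, we are in case (1). Otherwise Lemma~\ref{lem:surface} shows that $\deg_za\leq 2$ and that the coefficient of $z^4$ in $b$ is not a nonzero square in $K$. If this coefficient were zero, then Lemma~\ref{lem:cubic} would apply to the variables $y$ and $z$, as in the proof of Proposition~\ref{prop:hypersurface}(3). So we are in case (2).
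\end{proof}

The following example shows where Theorem~\ref{introthm:weierstrass} is needed.

\begin{example}\label{ex:150}
Give the variables $x,y,z_1,z_2,z_3$ the weights $75,50,36,36,28$, and add at least two variables of weight one. Let $a$ and $b$ be general polynomials of weights $100$ and $150$ in the variables other than $x$ and $y$. Consider the hypersurface
\[
\{x^2=y^3+ay+b\}\subset\pp(1,\dots,1,28,36,36,50,75).
\]
The surface in the variables $x,y,z_3$ is as in Theorem~\ref{introthm:remaining}(1). The surfaces in $x,y,z_1$ and in $x,y,z_2$ are as in Theorem~\ref{introthm:remaining}(2). So Lemmas~\ref{lem:cubic} and~\ref{lem:surface} apply to none of the three. However, $a$ contains $z_1z_2z_3$ and does not contain $z_1^3$. Theorem~\ref{introthm:weierstrass}, applied to $z_1,z_2,z_3$ together, shows that the hypersurface is unirational.
\end{example}

When $r=1$ and $\deg b=5$, the equation \eqref{eq:cubic} generally defines a curve of genus one over $K(q)$. This is where our method stops. By Theorem~\ref{introthm:remaining}, a positive answer to the following question would extend Theorem~\ref{introthm:main} to every complexity less than two.

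\begin{question}
Let $K$ be a purely transcendental extension of $k$. Are the surfaces in cases {\rm(1)} and {\rm(2)} of Theorem~\ref{introthm:remaining} unirational over $K$?
\end{question}

\end{document}
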